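\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathfrak U}
\newcommand{\oD}{\overline D}
\newcommand{\oh}{\tfrac12}
\newcommand{\tB}{\tilde B}
\newcommand{\tb}{\tilde b}
\DeclareMathOperator{\SQ}{SQ}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\title[Resonant supersymmetric subquotients]{Resonant and odd equivalences between subquotients of supersymmetric pseudodifferential operator modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when two subquotients of the modules of pseudodifferential operators between tensor densities on $\mathbb R^{1|1}$ are equivalent under the contact vector fields, with no restriction on length, parity, or resonance. This removes the non-resonance hypothesis from a theorem of Conley and proves his conjecture on self-dual subquotients of length~$6$. In lengths $l\ge8$ we list all equivalent pairs. Besides those coming from conjugation and the first super Bol operator, there are only certain direct sums with $l\le10$ and three resonant one-parameter families with $l=8$.
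\end{abstract}

\maketitle

\section{Introduction}

The problem of classifying modules of differential operators between tensor densities is due to Duval and Ovsienko \cite{DO97}. Over the line it was solved by Gargoubi \cite{Ga00}, and its extension to subquotients of pseudodifferential operator modules was studied in \cite{LO99} and \cite{CL15}. Over the superline $\mathbb R^{1|1}$ the acting algebra is the Lie superalgebra $\K$ of contact vector fields. There the problem was raised in \cite{GMO07} and treated for differential operators in \cite{BBB13}.

The closest work to ours is Conley's paper \cite{Co13} on subquotients over $\mathbb R^{1|1}$. Its main result, Theorem~4.4, classifies the \emph{non-resonant} subquotients of length $l=6$. It also gives invariants for longer non-resonant subquotients, and solves the resulting equations for even equivalences when $l\ge15$. It conjectures that for $l\ge8$ all even and odd equivalences come from conjugation and the first super Bol operator. The resonant case is left open, with a conjecture in length~$6$. We know of no later publication on these questions.

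We answer the equivalence question in all cases. Theorem~\ref{main} gives complete invariants for every length, both parities, and every composition series. Corollary~\ref{short} makes them explicit for $l\le7$ and proves the resonant conjecture. Theorem~\ref{long} solves the equations for $l\ge8$. Outside a family of direct sums, the conjecture on odd equivalences holds, even at resonance. For even equivalences, resonance produces three new families in length~$8$.

The polynomials $B_{ij}$ below, the non-resonant form of our criterion, and the device of dividing out resonant factors are from \cite{Co09} and \cite{Co13}. The use of step operators follows \cite{Co09}, and the idea that resonant data are limits of non-resonant data appears in \cite{CL15} and \cite{Co13}. Our additional step is to differentiate identities between step operators. This yields the resonant invariants without any projective quantization.

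Sections~\ref{Dfns} and~\ref{Std} fix notation and recall the known equivalences. The results are stated in Sections~\ref{Invts} and~\ref{Lge8} and proved in Section~\ref{Proofs}. Section~\ref{Rmks} compares them with the literature.

\section{Definitions}\label{Dfns}

For the facts recalled here, see Section~2 of \cite{Co13} and Section~2 of \cite{Co09}.

\subsection{Contact vector fields and tensor densities}
Let $x$ and $\xi$ be the even and odd coordinates, and put $D=\partial_\xi+\xi\partial_x$ and $\oD=\partial_\xi-\xi\partial_x$. The odd part of $\K$ is $\C[x]D$, and $\K$ is generated by $D$, $G:=xD$, and $H:=x^2D$. The eigenvalues of $X:=x\partial_x+\oh\xi\partial_\xi$ are called \emph{weights}. The weights of $D,G,H$ are $-\oh,\oh,\frac32$, and in the enveloping algebra $\U$ of $\K$,
\begin{equation}\label{rels}
\begin{gathered}
DG+GD=2X,\qquad DH+HD=2G^2,\\
2H^2=G^3H+G^2HG-GHG^2-HG^3.
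\end{gathered}
\end{equation}
The tensor density module $\F_\lambda=\alpha^\lambda\C[x,\xi]$ has the action $L_\lambda(fD)=fD+2\lambda\xi\,\partial_x(f)$.

\subsection{Subquotients}
Fix $\lambda,\mu,n\in\C$, $p\in\mathbb Z_2$, and $l\ge1$, and set
\[
\delta=\mu-\lambda,\quad s=\lambda+\mu-\oh,\quad \gamma=3s^2,\quad g=\gamma-\tfrac34,\quad m_i=n+\tfrac i2 .
\]
We call the indices $i=0,\dots,l-1$ \emph{vertices}. The \emph{type} of $i$ is $p+i\bmod2$. Put
\[
v_i=\alpha^\delta\partial_x^{\delta-m_i}\ \text{ in type }0,\qquad
v_i=\alpha^\delta\partial_x^{\delta-m_i-1/2}\,\oD\ \text{ in type }1 .
\]
The module $S=\SQ^{\delta-n,\,p,\,l}_{\lambda,\mu}$ consists of the pseudodifferential operators in $\bigoplus_{i<l}\C[x,\xi]v_i$, taken modulo operators of lower order. The action is
\[
Y\cdot T=L_\mu(Y)T-(-1)^{|Y||T|}\,TL_\lambda(Y).
\]
It is lower triangular with diagonal entries $L_{m_i}$, and $D$ and $X$ act diagonally. In particular, the $v_i$ form a basis of $\ker D$, and $v_i$ has weight $m_i$. Each interval $[a,b]$ of vertices defines a shorter subquotient, which we call a \emph{window}.

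An \emph{equivalence} is a linear bijection commuting with $\U$. The weights of $\ker D$ determine $n$ and $l$, so we always compare $S$ with
\[
S'=\SQ^{\delta'-n,\,p',\,l}_{\lambda',\mu'} .
\]
Primes refer to $S'$ throughout. An equivalence preserves weights, and so has parity $p-p'$. (An odd one acquires the usual signs on composition with the parity operator.)

\subsection{Resonance}
The module $S$ is \emph{resonant} if $m_o=0$ for some vertex $o\le l-2$. We reserve the letter $o$ for this vertex. Statements involving $o$ are void in the non-resonant case.

\section{Equivalences and splittings}\label{Std}

By conjugation, the class of $S$ depends only on $(p,\gamma,\delta)$ when $n$ and $l$ are fixed. Composition with the Bol operator $\alpha^{1/2}\oD:\F_0\to\F_{1/2}$ shows that $S\cong S'$ if
\begin{equation}\label{Bol}
p'=p+1,\qquad \delta'=\delta\pm\oh,\qquad \gamma=3\delta'^2,\qquad \gamma'=3\delta^2 ;
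\end{equation}
see \cite[Lemmas 3.1 and 3.4]{Co13}. We call modules joined by a chain of such equivalences \emph{standardly equivalent}. This condition does not involve $n$ or $l$. Note that $(p,0,\oh)$ and $(p,0,-\oh)$ are standardly equivalent, through $(p+1,\frac34,0)$.

We say that $S$ \emph{splits at} $c$ if $c\le l-2$ is a vertex of type~$0$ with $m_c=\delta$. There is at most one such $c$. In this case the differential operators form a direct summand:
\begin{equation}\label{split}
S=\D^{c/2}_{\lambda,\mu}\oplus\SQ^{-1/2,\,1,\,l-c-1}_{\lambda,\mu}.
\end{equation}
The summands are the windows $[0,c]$ and $[c+1,l-1]$. We call $S$ \emph{broken at} $c$ if it is standardly equivalent to a module which splits at $c$, and \emph{unbroken} if there is no such $c$.

\section{Complete invariants}\label{Invts}

\subsection{The criterion}
Define polynomials in $N$ by
\begin{gather*}
A(N)=g-3N\delta,\qquad E(N)=g-N\delta,\qquad F(N)=g-4N\delta+N^2-\tfrac94,\\
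P(N)=g-2N\delta-\delta^2,\qquad Q(N)=2g+1-\delta^2-4N\delta-N^2 .
\end{gather*}
Writing $m=m_i$, define $B_{ij}$ by the table
\[
\begin{array}{c|ccc}
\text{type of }i&B_{i,i+3}&B_{i,i+4}&B_{i,i+5}\\ \hline
0&3s&\gamma-(m+\frac32)(2\delta+m+\frac12)&E(m+1)\\[2pt]
1&A(m+\frac12)&\gamma-m(2\delta+m+1)&sF(m+1)
\end{array}
\]
and by $B_{i,i+6}=\frac13B_{i,i+3}B_{i+3,i+6}$. Let $B_{o,o+1}$ be $1$ if $o$ has type~$0$, and $s$ if $o$ has type~$1$. For $j-o$ and $o+1-i$ in $\{4,5,6\}$ the table gives
\begin{equation}\label{fac}
B_{oj}=B_{o,o+1}B_{o+1,j},\qquad B_{i,o+1}=B_{io}B_{o,o+1}.
\end{equation}
For these pairs, we hold $s$, $\delta$, and the indices fixed and differentiate at the given $n$:
\[
\tB_{oj}=\partial_n\bigl(B_{oj}-B_{o,o+1}B_{o+1,j}\bigr),\qquad
\tB_{i,o+1}=\partial_n\bigl(B_{i,o+1}-B_{io}B_{o,o+1}\bigr).
\]
Finally, let $C_{ij}=\prod(m_h-\delta)$, taken over the vertices $h$ of type~$0$ with $i\le h<j$, and put
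\[
b_{ij}=C_{ij}B_{ij},\qquad \tb_{ij}=C_{ij}\tB_{ij}.
\]

\begin{thm}\label{main}
Let $n$, $l$, $p$, $p'$ be arbitrary. Then $S\cong S'$ if and only if there are $e_0,\dots,e_{l-1}\in\C^\times$ and $t\in\C$ such that, with $\rho_{ij}=e_j/e_i$,
\begin{gather}
b'_{ij}=\rho_{ij}b_{ij}\qquad\text{for } j-i\in\{3,4,5\}\text{ and for }(i,j)=(o,o+1),\label{C1}\\
\tb'_{oj}=\rho_{oj}(\tb_{oj}+t\,b_{o+1,j}),\qquad
\tb'_{i,o+1}=\rho_{i,o+1}(\tb_{i,o+1}+t\,b_{io}),\label{C2}
\end{gather}
where \eqref{C2} is imposed for all vertices $j$ and $i$ with $j-o$ and $o+1-i$ in $\{4,5,6\}$.
\end{thm}

The unknowns are easily eliminated. Call the coefficient of $t$ in \eqref{C2} the \emph{partner} of the corresponding $\tb$. If some partner is non-zero, add $t_0$ times its partner to every $\tb$, choosing $t_0$ to annihilate the lexicographically first $\tb$ with a non-zero partner. Label each pair $ij$ occurring in \eqref{C2} by this normalized $\tb_{ij}$, and each other pair occurring in \eqref{C1} by $b_{ij}$. Let $\Gamma(S)$ be the graph whose edges are the pairs with non-zero labels. The \emph{holonomy} of a cycle is the product of its labels, inverted on the edges traversed downward.

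\begin{cor}\label{graph}
$S\cong S'$ if and only if\/ $\Gamma(S)$ and $\Gamma(S')$ have the same edges and the same holonomies.
\end{cor}

\subsection{Lengths $l\le7$}
Again writing $m=m_i$, set
\begin{gather*}
U_i=\frac{B_{i,i+5}B_{i+1,i+4}-B_{i,i+4}B_{i+1,i+5}}{m(m+2)},\qquad
V_i=\frac{B_{i,i+5}B_{i+1,i+6}-B_{i,i+6}B_{i+1,i+5}}{m(2m+5)},\\
W_i=\frac{B_{i,i+4}B_{i+4,i+7}-B_{i,i+3}B_{i+3,i+7}}{2m+3}.
\end{gather*}
Expanding shows that these are polynomials, and so they are defined for all $m$:
\begin{equation}\label{UVW}
\begin{array}{c|ccc}
\text{type of }i&U_i&V_i&W_i\\ \hline
0&Q(m+1)&sP(m+\frac32)&3s\\[2pt]
1&4P(m+1)-F(m+1)&sP(m+1)&2g-3\delta(\delta+m+\frac32)
\end{array}
\end{equation}
Call $S$ \emph{non-degenerate} if $b_{ij}\ne0$ whenever $3\le j-i\le5$. In that case put
\[
\tilde I_i=U_i/(B_{i,i+5}B_{i+1,i+4}),\qquad \tilde J=V_0/(B_{05}B_{16}).
\]

\begin{cor}\label{short}
The following statements hold for all $n$, $p$, and $p'$.
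\begin{enumerate}
\item[(i)] For $l\le5$, $S\cong S'$ if and only if\/ $\Gamma(S)$ and $\Gamma(S')$ have the same edges.
\item[(ii)] For $l=6$ and $n\ne-1$, $\Gamma(S)$ has at most one cycle. Non-degenerate modules are equivalent if and only if $\tilde I_0=\tilde I_0'$.
\item[(iii)] For $l=6$ and $n=-1$, $S\cong S'$ if and only if the graphs have the same edges and each of
\[
I=\frac{b_{05}b_{14}}{b_{04}b_{15}},\qquad R=\frac{b_{05}b_{23}}{b_{03}b_{25}}
\]
whose four factors are non-zero takes the same value on both modules.
\item[(iv)] For $l=7$, non-degenerate modules are equivalent if and only if they have the same $\tilde I_0$, $\tilde I_1$, and $\tilde J$.
\end{enumerate}
\end{cor}

Up to constants, $I$ and $R$ are the functions $I^p_{-1}$ and $R^p$ of \cite{Co13}. Part~(iii) proves the conjecture in Section~8 of that paper and extends it to odd equivalences.

\section{Lengths $l\ge8$}\label{Lge8}

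\begin{thm}\label{long}
Let $l\ge8$, and let $n$, $p$, $p'$ be arbitrary. Then $S\cong S'$ if and only if they are standardly equivalent or one of the following holds.
\begin{enumerate}
\item[(i)] Up to standard equivalence, both split at the same vertex $c$, with $l-6\le c\le4$, and their summands in \eqref{split} are equivalent in pairs.
\item[(ii)] $l=8$, $n=-\frac32$, $(p',\gamma',\delta')=(p,\gamma,-\delta)$, and one of the following holds:
\begin{enumerate}
\item[(a)] $p=0$, $\ \gamma=\delta^2+\frac34\ne0$, $\ \delta\notin\{0,\pm\frac12,\pm\frac32\}$;
\item[(b)] $p=1$, $\ \gamma=2\delta^2-\frac54$, $\ \delta\notin\{0,\pm\frac12,\pm1,\pm2\}$;
\item[(c)] $p=1$, $\ \gamma=0$, $\ \delta\notin\{0,\pm\frac14,\pm1\}$.
\end{enumerate}
\end{enumerate}
\end{thm}

In (i) both summands have length at most~$5$, so Corollary~\ref{short}(i) decides their equivalence. Every $B_{ij}$ of either summand is a constant multiple of $1$, $s$, or $\gamma-3(\delta\pm\oh)^2$. Thus all the modules splitting at such a $c$ with $\gamma\notin\{0,3(\delta\pm\oh)^2\}$ are equivalent.

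\begin{cor}\label{sharp}
Equivalent subquotients are standardly equivalent in each of the following cases: $l\ge11$; $l\ge9$ and $S$ is unbroken; $l\ge8$, $S$ is unbroken, and $p\ne p'$. None of the three bounds can be lowered.
\end{cor}

\section{Proofs}\label{Proofs}

\subsection{Preliminaries}
Call $S$ and $S'$ \emph{related} if \eqref{C1} and \eqref{C2} can be solved. This is an equivalence relation, and it passes to windows. We use three further observations.

\emph{Removing the $C_{ij}$.} If neither module splits, then $C_{ij}=C_{0j}/C_{0i}\ne0$. After changing the $e_i$ and $t$, we may therefore write $B$ for $b$ in \eqref{C1} and \eqref{C2}. We do so without comment from Section~\ref{brokensec} on.

\emph{Reflection.} Reverse the order of the vertices, switch their types, and replace each weight $m$ by $\oh-m$ and $\delta$ by $-\delta$. The table shows that the $B$'s are preserved, while the $\tB$'s and the factors of the $C$'s change sign. Hence reflection preserves relatedness. It also preserves standard equivalence and splitting.

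\emph{Covariance.} Multiply $U_i$, $V_i$, or $W_i$ by the $C$'s corresponding to either term of its numerator. For related modules, the result scales by the product of the corresponding $\rho$'s. This is clear if the denominator is non-zero. If it is zero, l'H\^opital's rule and \eqref{fac} express the result as a constant multiple of the determinant formed by two $\tb$'s and their partners, from which $t$ cancels. For example, $2C_{07}W_0=\tb_{04}b_{47}-b_{03}\tb_{37}$ at $n=-\frac32$.

\subsection{Equivalent modules are related}
Put $c_{2a}(m)=a$ and $c_{2a+1}(m)=2m+a$. Define the step operators
\begin{align*}
Z_3(m)&=3G^3-\tfrac32(2m+1)H,\\
Z_4(m)&=3G^4-2mGH-(2m+3)HG,\\
Z_5(m)&=3G^5-(m+1)\bigl(GHG-2mG^2H+(2m+4)HG^2\bigr),\\
Z_6(m)&=\tfrac13Z_3(m+\tfrac32)Z_3(m).
\end{align*}
If $v$ has weight $m$ and $Dv=0$, moving $D$ to the right by \eqref{rels} gives $DG^kv=c_k(m)G^{k-1}v$ and $DZ_r(m)v=0$. Hence $Z_r(m_i)v_i$ is a multiple of $v_{i+r}$.

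We compute the multiple modulo the subspace $\bigoplus(x,\xi)v_i$, which $G$ and $H$ preserve. There the term involving $L_\mu$ drops out and $\oD\equiv\partial_\xi$. With $(k)_j$ the falling factorial,
\begin{align*}
\partial_x^kL_\lambda(x^jD)&\equiv(k)_j\,\partial_x^{k-j}\partial_\xi,\\
\partial_x^k\partial_\xi L_\lambda(x^jD)&\equiv(k)_{j-1}(k-j+1+2j\lambda)\,\partial_x^{k-j+1}.
\end{align*}
Thus $Gv_i\equiv C_{i,i+1}a_iv_{i+1}$ and $Hv_i\equiv C_{i,i+3}h_iv_{i+3}$, where
\begin{equation}\label{fibre}
(a_i,h_i)=\begin{cases}(1,\,-1)&\text{in type }0,\\ (s-m_i,\ \delta+m_i+\frac12-2s)&\text{in type }1.\end{cases}
\end{equation}
Substituting these values in $Z_r$ yields
\begin{equation}\label{step}
Z_r(m_i)v_i=b_{i,i+r}v_{i+r}\quad(3\le r\le6),\qquad Gv_o=b_{o,o+1}v_{o+1}.
\end{equation}

Now let $S$ be resonant and $r\in\{4,5,6\}$. There are $\U$-valued polynomials $Y_r$ and $Y_r^*$ with
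\[
Z_r(m)=Z_{r-1}(m+\oh)G+mY_r(m)=GZ_{r-1}(m)+\bigl(m+\tfrac{r-1}2\bigr)Y^*_r(m).
\]
To see this, evaluate at $m=0$ and $m=\frac{1-r}2$, using the last relation in \eqref{rels} when $r=6$.

Let $u=2\xi v_o$ if $o$ has type~$0$, and $u=2\xi v_o-v_{o+1}$ if it has type~$1$. Let $n$ vary with $\lambda$, $\mu$, and the index $o$ fixed. The action is polynomial in $n$, and $Gv_o=m_ou+b_{o,o+1}v_{o+1}$ by \eqref{fibre}. Put $j=o+r$ and $i=o+1-r$. Apply the first expression for $Z_r$ to $v_o$ and the second to $v_i$, divide by $m_o$, and let $m_o\to0$. We obtain
\begin{equation}\label{tstep}
Z_{r-1}(\oh)u+Y_r(0)v_o=\tb_{oj}v_j,\qquad
Y_r^*(m_i)v_i+b_{io}u=\tb_{i,o+1}v_{o+1}.
\end{equation}

An equivalence $\Phi$ preserves weights and $\ker D$, so $\Phi v_i=e_iv_i'$ with $e_i\neq0$. Since $Du=2v_o$, there is a $t$ with $\Phi(u+tv_{o+1})=e_ou'$. Applying $\Phi$ to \eqref{step} and \eqref{tstep} gives \eqref{C1} and \eqref{C2}.

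\subsection{Related modules of length $l\le8$ are equivalent}\label{suff}
The argument recomputes a small part of the cohomology found in \cite{BBBBK} and \cite{Co09}. Identify both modules with $\bigoplus\F_{m_i}$, using the $\C[x,\xi]$-bases $v_i$ and $e_iv_i'$. We get lower triangular representations $\pi$ and $\pi'$ of $\U$ which agree on the diagonal and on $D$ and $X$.

For $j=i+r>i$, an \emph{elementary change} at $ij$ is conjugation of $\pi'$ by $1+aD^r$, where $a\in\C$ and $D^r$ is viewed as a map from $\F_{m_i}$ to $\F_{m_j}$. The map $1+aD^r$ commutes with $D$ and $X$ and fixes every $v_h$. It fixes $u$ unless $(i,j)=(o,o+1)$. Begin with a change at $(o,o+1)$ which makes $e_ou'$ equal to $u+tv_{o+1}$, and rename this vector $u$. Then \eqref{step} and \eqref{tstep} hold for $\pi$ and $\pi'$ with the same vectors and the same scalars.

When $l=8$ and $n=-\frac32$, the two actions also agree on $G^7v_0$. Indeed, this vector lies in $\ker D$, and the product $a_0\cdots a_6$ is $s(s^2-1)$ for $p=0$ and $(s^2-\frac14)(s^2-\frac94)$ for $p=1$. In both cases
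\[
9G^7v_0=C_{07}(B_{03}B_{37}-3W_0)v_7,
\]
and covariance applies.

Suppose that $\pi$ and $\pi'$ agree on the first $r-1$ subdiagonals, where $r\le7$. Let $\phi:\U\to\operatorname{Hom}(\F_{m_i},\F_{m_j})$ be an entry of $\pi'-\pi$ with $j-i=r$, and write $m=m_i$. Then $\phi$ is a derivation vanishing on $D$ and $X$. An elementary change at $ij$ affects no other entry in the first $r$ subdiagonals. So it suffices to remove $\phi$ by such a change, making no further change at $(o,o+1)$.

Use the bases $f_{2a}=x^a/a!$ and $f_{2a+1}=\xi x^a/a!$. In $\F_m$,
\[
Df_k=f_{k-1},\quad Gf_{k-1}=c_k(m)f_k,\quad Hf_{2a}=(a+1)(a+4m)f_{2a+3},\quad Hf_1=2f_4 .
\]
By \eqref{rels}, $\phi(G)$ anticommutes with $D$, so it is determined by the scalar $\mathsf a$ in $\phi(G)f_{r-1}=\mathsf af_0$. If $\mathsf a=0$, then $\phi(H)$ also anticommutes with $D$. It is then zero for $r\le2$, and for $r\ge3$ it is determined by the scalar $\mathsf h$ in $\phi(H)f_{r-3}=\mathsf hf_0$. We must make $\mathsf a=\mathsf h=0$. In computing the $f_0$-component of $\phi(\text{word in }G,H)f_k$, only the term in which $\phi$ falls on the leftmost letter survives, because $G$ and $H$ raise weights.

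\emph{Case $c_r(m)=0$.} Here $r$ is odd and $4m=1-r$. The two actions agree on $G^rv_i$: for $r\le5$ this is \eqref{step}, and for $r=7$ it was shown above. Hence $c_1\cdots c_{r-1}\mathsf a=0$, and so $\mathsf a=0$. For $r\ge3$, an elementary change keeps $\mathsf a=0$ and shifts $\mathsf h$ arbitrarily, because $Hf_{r-3}\ne0$.

\emph{Case $c_r(m)\ne0$.} An elementary change makes $\mathsf a=0$. For $r=3,4,5$, \eqref{step} gives $\phi(Z_r(m))f_0=0$. For $r=6,7$, the last relation in \eqref{rels} gives $\phi(H)(2H+G^3)f_{r-6}=0$. Thus for $r=3,\dots,7$ respectively, $\mathsf h$ is annihilated by
\[
2m+1,\qquad m(2m+3),\qquad m(m+1)(m+2),\qquad m(2m+5),\qquad 2m+3 .
\]
As $c_r(m)\ne0$, we get $\mathsf h=0$ unless $r\in\{4,5,6\}$ and $m\in\{0,\frac{1-r}2\}$.

If $m=0$, then $Gf_0=Hf_0=0$, so $\phi(Y_r(0))f_0=0$. The first equation in \eqref{tstep} gives $\phi(Z_{r-1}(\oh))f_1=0$. For $r=4,5,6$ this vector is $\mathsf hf_0$ times $-3$, $-4$, $-\frac{15}2$. If $m=\frac{1-r}2$, the second equation gives $\phi(Y_r^*(m))f_0=0$, and this vector is $\mathsf hf_0$ times $6$, $-8$, $15$. So $\mathsf h=0$ in all cases. This proves Theorem~\ref{main} for $l\le8$.

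\subsection{Broken modules}\label{brokensec}
In this subsection and the next two we determine all related pairs with $l\ge8$.

\begin{lemma}\label{cut}
Suppose that $S$ splits at $c$ and is related to $S'$. If some window of $S'$ of length~$6$ contains $c$ and $c+1$ and does not split, then $S'$ is broken at $c$.
\end{lemma}

\begin{proof}
Pass to the window and reflect if necessary, so that $l=6$ and $c\le2$. Drop the primes from the data of $S'$. Then $B_{ij}=0$ for $i\le c<j$. By \eqref{C2}, also $\tB_{04}=0$ if $n=-\frac32$, and $\tB_{05}=0$ if $n=-2$.

If $p=0$, then $s=0$, and
\[
B_{04}=-(n+\tfrac32)(2\delta+n+\oh),\qquad B_{05}-B_{04}=(n+2)(\delta+n).
\]
In each product the second factor vanishes; when the first factor is zero, use $\tB$. Thus $n=\oh$ and $\delta=-\oh$. Now $B_{14}\ne0$, so $c=0$, and $(0,0,\oh)$ splits at $0$.

If $p=1$, then $B_{04}-B_{03}=(n+\frac32)(\delta-n+\oh)$ gives $\delta=n-\oh$ in the same way, and $B_{03}=0$ gives $\gamma=3n^2$. By \eqref{Bol} the module is broken at $0$. If $c\ge1$, then $B_{14}=0$, so $n=0$. Then $B_{25}\ne0$, so $c=1$, and $(1,0,\oh)$ splits at $1$.
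\end{proof}

Let $S$ and $S'$ be related, with $l\ge8$, and suppose that one of them is broken. We claim that they are broken at a common vertex. We may assume that $S$ splits at $c$. By the lemma we may assume that $S'$ splits at some $c'$, and by symmetry that $c<c'$. If $c'\ge5$, apply the lemma inside $[0,c']$. If $c\le l-7$, apply it inside $[c+1,l-1]$ with the modules exchanged.

Otherwise $2\le c<c'\le4$. Then $B'_{c'-3,c'}=0$, that is, $\gamma'=3(\delta'-\oh)^2$. By \eqref{Bol}, $S'$ is broken at $c'-1$. If $(c,c')=(2,4)$, then also $B'_{03}=3s'=0$. Hence $(\gamma',\delta')=(0,\oh)$, and $S'$ is broken at $2$. This proves the claim.

So assume that both modules split at $c$. Then $p=p'$ and $\delta=\delta'$. If $c\ge5$, then in the window $[c-5,c]$, renumbered from $0$,
\[
(B_{05}B_{14},\,U_0)=\bigl(\gamma-3(\delta-\oh)^2\bigr)\,(\gamma,\,3),
\]
and covariance forces $\gamma=\gamma'$. By reflection the same holds if $c\le l-7$. Otherwise both summands have length at most $5$. They are related in pairs, hence equivalent in pairs by Section~\ref{suff}. This is case (i) of Theorem~\ref{long}.

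\subsection{Unbroken modules of length $8$ with $p=p'$}\label{even}
Put $y=n+\frac32$, $z=2\delta+y$, and $w=\gamma-yz$. The polynomials are
\[
\begin{array}{c|c|c}
&p=0&p=1\\ \hline
B_{03},\ B_{25},\ B_{47}&3s,\ 3s,\ 3s&A(y-1),\ A(y),\ A(y+1)\\[2pt]
B_{14},\ B_{36}&A(y\mp\frac12)&3s,\ 3s\\[2pt]
B_{04},\ B_{37}&w\pm y&\gamma-(y\mp\frac32)(z\mp\frac12)\\[2pt]
B_{15},\ B_{26}&w\pm z&g-(2y\pm1)\delta+1-y^2\\[2pt]
B_{05},\ B_{27}&E(y\mp\frac12)&sF(y\mp\frac12)\\[2pt]
B_{16}&sF(y)&E(y)
\end{array}
\]
where the upper sign belongs to the first entry. Let $S$ and $S'$ be related and unbroken, with $p=p'$ and $(\gamma,\delta)\ne(\gamma',\delta')$. Note that $s$ and $s'$ vanish together.

We use the following fact repeatedly. If a pair of polynomials in $T$ takes proportional values at two distinct points $a$ and $a'$, then their remainders modulo $(T-a)(T-a')=T^2-\sigma T+\varpi$ are linearly dependent.

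\medskip\noindent\emph{Case 1: $p=0$ and $s\ne0$.}
Since $W_0=3s$, we have $\rho_{07}=\rho_{03}=\rho_{47}$. Hence $\rho_{04}=\rho_{37}=1$, $w=w'$, and $z\ne z'$. Let $\sigma=z+z'$ and $\varpi=zz'$. The pairs $(B_{15},-4U_0)$ and $(B_{26},-4U_2)$ are
\[
\bigl(w\pm z,\ \ z^2-(2y\pm4)z+3-3y^2-8w\bigr),
\]
and each has proportional values at $z$ and $z'$. Therefore
\begin{equation}\label{wz}
w^2\pm\sigma w+\varpi=(w\pm3y-3)(w\mp y-1),
\end{equation}
so $\sigma w=2yw$ and $\varpi=3-3y^2-4w$. The left side of \eqref{wz} is $(w\pm z)(w\pm z')$. It is non-zero, because its factors are distinct and vanish together.

The pair $(B_{15}B_{26},U_1)=(w^2-z^2,\ 3w+3yz-z^2)$ now gives
\[
0=(w^2+\varpi)(3y-\sigma)+\sigma(3w+\varpi)=y(w+3y-3)(w-3y-3).
\]
Hence $y=0$. Then $w=\gamma\ne0$, so $\sigma=0$ and $z^2=4\gamma-3$. This is family (a); the values $\delta=\pm\oh,\pm\frac32$ give split modules.

\medskip\noindent\emph{Case 2: $p=1$ and $s\ne0$.}
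Write $A$, $E$, $Q$ for the values at $y$, and put
\[
A_\pm=A(y\pm1),\quad F_\pm=F(y\pm\oh),\quad P_\pm=P(y\pm\oh),\quad K_+=B_{15},\quad K_-=B_{26}.
\]
The definitions and \eqref{UVW} give
\begin{equation}\label{ids}
\begin{gathered}
Q=P_\pm+K_\mp,\qquad EA=K_+K_-+(y^2-1)Q,\\
EF_\pm=A_\pm K_\mp+(2y^2\pm y-3)P_\pm .
\end{gathered}
\end{equation}
Let $\eta=\gamma'/\gamma=\rho_{14}\rho_{36}$. By \eqref{C1} and covariance of $V_0,V_1,U_0,U_2$, there are $\beta_\pm\neq0$ such that $F_\pm$, $P_\pm$, and $4P_\pm-F_\pm$ scale by $\beta_\pm$, $\beta_\pm\rho_{16}$, and $\beta_\pm\eta$. Thus
\begin{equation}\label{star}
4(\rho_{16}-\eta)P_\pm=(1-\eta)F_\pm .
\end{equation}

Suppose first that $y=0$. Then $B_{34}=1$, so $\rho_{34}=1$ and $\rho_{16}=\eta$. Now $g'=\eta g$ and $\gamma'=\eta\gamma$, so $g'=g$. Let $\sigma=\delta+\delta'$ and $\varpi=\delta\delta'$. The pairs $(F_\pm,P_\pm)=(g-2\mp2\delta,\ g-\delta^2\mp\delta)$ give $(g-2)\sigma=0$ and $g=-2-2\varpi$. If $g=2$, then $\rho_{16}=\rho_{25}=1$, so $U_1=U_1'$ and $\delta^2=\delta'^2$. Hence $\sigma=0$ in any case, and $g=2\delta^2-2$. This is family (b). Indeed, $\delta=\pm1$ gives split modules, and for $\delta=\pm\oh,\pm2$ the polynomial $B_{03}=(2\delta-1)(\delta+2)$ vanishes for just one of the two modules.

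We now show that $y\ne0$ is impossible. If $\rho_{16}=\eta=1$, the modules have the same $\gamma$ and $E$, hence the same $\delta$. So \eqref{star} is non-trivial, and $F_+P_-=F_-P_+$ for both modules. With $d=\delta-y$, this equation reads $dg=\delta(dz-2)$. It implies $d\ne0$ and
\[
A=\tfrac{2\delta}d(d^2-1),\qquad A_\pm=\tfrac\delta d(2d\pm1)(d\mp2),\qquad P_\pm=\tfrac\delta d(d\pm1)(d\mp2).
\]
If any of these five functions vanishes, the set of those which vanish determines $d$, and hence $(\gamma,\delta)$. This set is the same for $S$ and $S'$, so none of them vanishes.

For any of our polynomials $L$, write $[L]=(L,L')\in\C^2$. By covariance, $P_-$, $K_+$, and $Q$ scale by $\rho_{03}\rho_{15}$, $\rho_{15}$, and $\rho_{26}\rho_{15}$. Hence
\[
P_-\,(1,\rho_{03})+K_+\,(1,1)=Q\,(1,\rho_{26}).
\]
Multiply by $K_-$ and use \eqref{ids}. Together with the reflected identity, this gives
\begin{equation}\label{vec}
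\frac{K_\pm P_\pm}{A_\pm}[A_\pm]+EA\,[1]=Q\bigl([g]-(2y\pm1)[\delta]\bigr).
\end{equation}
If $[g]$ and $[\delta]$ are independent, subtract these two equations and compare coefficients of $[g]$. We get $K_+P_+A_-=K_-P_-A_+$. Then \eqref{ids} gives $0=E(F_+P_--F_-P_+)=2yP_+P_-$, a contradiction.

If they are dependent, $[1]$ is not in their span, as the two points are distinct. So \eqref{vec} forces $E=0$, and $g=y\delta$ for both modules. Then
\[
(B_{03}B_{37},W_0)=\delta\,\bigl((2y-3)((y+3)\delta+y(y+2)),\ -3\delta-y\bigr).
\]
Proportionality at $\delta\ne\delta'$ forces $y(4y^2-9)=0$. This contradicts $A_\pm=-(2y\pm3)\delta\ne0$.

\medskip\noindent\emph{Case 3: $s=s'=0$.}
Let $\sigma=\delta+\delta'$ and $\varpi=\delta\delta'$. Take a vertex $i\le2$ of type~$0$ and put $N=m_i+1$. Then $B_{i,i+4}$ and $B_{i+1,i+5}$ are $-(N\pm\oh)(2\delta+N\mp\oh)$. The factors $2\delta+N\mp\oh$ scale by $\rho_{i,i+4}$ and $\rho_{i+1,i+5}$. This remains true when $N\pm\oh=0$, by \eqref{C2}, because the partner is $3s=0$. Compare their product with $U_i=-\delta^2-4N\delta-N^2-\oh$. We find that $(\delta^2-\frac14,\ 4N\delta+N^2+\frac34)$ has proportional values, so
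\begin{equation}\label{sa}
(N^2+\tfrac34)\sigma+N(4\varpi+1)=0 .
\end{equation}
For $N=\oh$ or $\frac32$ this says $(2\delta+1)(2\delta'+1)=0$. But then $2\delta+1$ is one of the two factors above, so $\delta=\delta'$. By reflection we conclude that $N\notin\{\pm\oh,\pm\frac32\}$.

If $p=0$, then \eqref{sa} holds at $N=y\pm\oh$. The determinant of this system is $\pm(y^2-1)\ne0$. So $\{\delta,\delta'\}=\{\pm\oh\}$, and the modules are standardly equivalent.

If $p=1$, then \eqref{sa} holds at $N=y$, and
\begin{align*}
B_{04}B_{47}&=3(y-\tfrac32)\bigl(2(y+1)(\delta^2-\tfrac14)+(y+\oh)(y\delta+\tfrac34)\bigr),\\
W_0&=-3\bigl((\delta^2-\tfrac14)+(y\delta+\tfrac34)\bigr).
\end{align*}
Since $y\ne\pm\frac32$, the pair $(\delta^2-\frac14,\ y\delta+\frac34)$ has proportional values, so $3\sigma+y(4\varpi+1)=0$. With \eqref{sa} this gives $\sigma=0$, and either $\delta=\pm\oh$ or $y=0$. The latter is family (c): $\delta=\pm1$ gives split modules, and $B_{03}=3\delta-\frac34$ excludes $\delta=\pm\frac14$.

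\medskip\noindent\emph{The three families consist of related pairs.}
Take $s'=s$. In family (a), $B_{04}$, $B_{37}$, and $B_{16}$ are even in $\delta$, and
\[
B_{14},B_{36}=\delta(\delta\pm\tfrac32),\quad B_{05},B_{27}=\delta(\delta\pm\oh),\quad B_{15},B_{26}=(\delta\pm\oh)(\delta\pm\tfrac32).
\]
So \eqref{C1} is solved by
\[
e_0=e_3=e_4=e_7=1,\qquad e_1=e_6=\frac{2\delta+3}{2\delta-3},\qquad e_2=e_5=\frac{2\delta-1}{2\delta+1}.
\]
In families (b) and (c) take
\[
e_1=e_3=e_4=e_6=1,\qquad e_0=e_7=\frac{g+3\delta}{g-3\delta},\qquad e_2=e_5=\frac{g+1+\delta}{g+1-\delta}.
\]
Only the pairs $05$ and $27$ need comment. In (c), $B_{05}=B_{27}=0$. In (b), these polynomials are $2s(\delta\pm2)(\delta\mp1)$, while $g\pm3\delta=(2\delta\mp1)(\delta\pm2)$ and $g+1\pm\delta=(2\delta\mp1)(\delta\pm1)$. So \eqref{C1} holds.

In all three families, \eqref{C2} involves only $04$ and $37$. Since $B_{03}\ne0$, we can choose $t$ to solve the equation for $04$. The other equation then holds because $W_0'=W_0$ and $\rho_{07}=1$.

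\subsection{Unbroken modules of length $8$ with $p\ne p'$}\label{odd}
Let $S$ and $S'$ be related and unbroken, with $p=0$ and $p'=1$. We show that they are standardly equivalent.

If $s=0$, then $B'_{03}=B'_{25}=0$, so $g'=\delta'=0$. Likewise, $s'=0$ gives $g=\delta=0$. In either event \eqref{Bol} reduces us to Case~3 above with one module at $\delta=\oh$, and the claim follows. So assume $ss'\ne0$. Then no $B_{i,i+3}$ or $B'_{i,i+3}$ vanishes.

Put $\kappa=\rho_{16}sP(y)$. For $N=y-\oh$, \eqref{C1} and covariance give
\begin{gather*}
s'F'(N)=\rho_{05}E(N),\qquad s'P'(N)=\rho_{05}\kappa,\\
3s'=\rho_{14}A(N),\qquad 4P'(N)-F'(N)=\rho_{05}\rho_{14}Q(N).
\end{gather*}
The same equations hold for $N=y+\oh$, with $\rho_{27}$ and $\rho_{36}$. If $\kappa=0$, then $g'=\delta'=0$ and $B'_{25}=0$. So $\kappa$ and $P(y)$ are non-zero. Eliminating the $\rho$'s gives
\begin{equation}\label{O1}
\gamma'Q(N)=A(N)\bigl(4\kappa-E(N)\bigr),\qquad \kappa F'(N)=E(N)P'(N)\qquad(N=y\pm\oh).
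\end{equation}
Similarly, $B_{16}$, $B_{25}$, and $U_1$ give
\begin{equation}\label{O2}
\gamma Q'(y)=A'(y)\bigl(4\kappa-E'(y)\bigr),\qquad \kappa F(y)=E'(y)P(y).
\end{equation}
In each equation of \eqref{O1}, the difference of the two sides is a polynomial in $N$ of degree at most~$2$, hence a multiple of $(N-y)^2-\frac14$. Comparing coefficients gives
\begin{align}
2\delta(g+\gamma'-3\kappa)&=-y(\gamma'-3\delta^2),\label{a}\\
g(4\kappa-g)+\gamma'(\delta^2-2g-1)&=(y^2-\tfrac14)(\gamma'-3\delta^2),\label{b}\\
2\delta'(g-2\kappa)+\delta(g'-\delta'^2)&=-2y(\kappa-2\delta\delta'),\label{c}\\
\kappa(g'-\tfrac94)-g(g'-\delta'^2)&=(y^2-\tfrac14)(\kappa-2\delta\delta').\label{d}
\end{align}

\medskip\noindent\emph{The case $y=0$.}
Subtracting the second equation of \eqref{O2} from \eqref{b} gives $\gamma(3\kappa-\gamma-g')=0$. The first equation of \eqref{O2} and the pair $(B_{03}B_{37},W_0)$ now give, respectively,
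\[
3\gamma\delta'^2=3\gamma+2\gamma g'-g'^2,\qquad 3\gamma\delta'^2=9\delta'^2+2\gamma g'-g'^2 .
\]
Hence $\gamma=3\delta'^2$ and $\gamma'=3(\delta'\pm\oh)^2$. By \eqref{Bol}, $S'$ is standardly equivalent to a module $S''$ with $p''=0$ and $\gamma''=3(\delta''\mp\oh)^2$. These parabolas meet $\gamma''=\delta''^2+\frac34$ only at $\delta''=0,\pm\frac32$, so $S''$ is not in family (a). By Section~\ref{even}, $S''$ is standardly equivalent to $S$.

\medskip\noindent\emph{The case $y\ne0$.}
By \eqref{a}, $\delta\ne0$. Write $\gamma'=\delta(3\delta+\omega)$. Then \eqref{a} reads $3\kappa=g+3\delta^2+\oh z\omega$, and \eqref{b} becomes
\[
\Xi:=(g-3\delta^2)^2-9\delta^2-\omega\bigl(2g(\delta-y)-3\delta(\delta^2-y^2-\tfrac34)\bigr)=0 .
\]
With these expressions for $\gamma'$ and $\kappa$ one has the polynomial identity
\[
6\delta\bigl(\kappa F(y)-E'(y)P(y)\bigr)=z\,\Xi-yP(y)\bigl(g+3\delta^2-6\delta\delta'+(\delta+2y)\omega\bigr).
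\]
So \eqref{O2} gives
\begin{equation}\label{gk}
g=6\delta\delta'-3\delta^2-(\delta+2y)\omega,\qquad \kappa=2\delta\delta'-\oh y\omega .
\end{equation}
Put $\epsilon=(\delta'-\delta)^2-\frac14$. Then \eqref{c} becomes
\begin{equation}\label{eps}
3\delta\epsilon=\omega(\delta+y)(2\delta'-\delta+y).
\end{equation}
If $\omega=0$, then $\epsilon=0$, $\gamma'=3\delta^2$, and $\gamma=3\delta'^2$. This is \eqref{Bol}. We assume $\omega\ne0$ and derive a contradiction.

After substitution of \eqref{gk}, the terms free of $\omega$ in $\Xi$ and in \eqref{d} are $36\delta^2\epsilon$ and $3\delta(2\delta'+3\delta)\epsilon$. Using \eqref{eps} and dividing by $\omega$, we obtain
\begin{equation}\label{q}
(\delta+2y)\omega+4y\delta'+3(\delta+y)^2=\tfrac34
\end{equation}
and
\begin{multline*}
(3\delta+2y)\delta'^2+2y(3\delta+y)\delta'+\delta(\delta+\tfrac32y)\omega\\
+3\delta^3+\tfrac92y\delta^2+3y^2\delta+\oh y^3=\tfrac34(\delta+\tfrac16y).
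\end{multline*}
Substitute the left side of \eqref{q} for $\frac34$ in the last equation and in \eqref{eps}. With $\tau=\omega+3\delta=\gamma'/\delta\ne0$ and $\theta=\delta'(3\delta'+2y)$, the results are
\begin{equation}\label{tt}
yz\,\tau=(3\delta+2y)\theta,\qquad \bigl(2\delta'(\delta+y)+yz\bigr)\tau=\delta\theta .
\end{equation}
The determinant of this linear system in $(\tau,\theta)$ must vanish:
\[
(\delta+y)\bigl((3\delta+2y)\delta'+yz\bigr)=0 .
\]

Suppose that the second factor vanishes. By \eqref{gk} and \eqref{q}, $\gamma=-(3\delta+2y)\delta'$, so $\delta'\ne0$. The second equation of \eqref{tt} then gives $\tau=-3\delta'-2y$. The left side of \eqref{q} becomes $-(3\delta+2y)\delta'-yz=0$, which is absurd.

So $\delta=-y$, and $\epsilon=0$ by \eqref{eps}. By reflection we may take $\delta'=\oh-y$. Then \eqref{q} and \eqref{gk} give $y\omega=4y^2-2y+\frac34$, $\kappa=-\frac38$, and
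\begin{equation}\label{ex}
(\gamma,\delta)=\bigl(-y(y+1),\,-y\bigr),\qquad(\gamma',\delta')=\bigl(-(y-\oh)(y-\tfrac32),\ \oh-y\bigr).
\end{equation}
At these points $B_{15}=B_{37}=-2y\ne0$, and
\begin{gather*}
B'_{15}=2y-1,\qquad B'_{37}=2y-3,\qquad P(y)=-(y+\tfrac34),\qquad P'(y+\oh)=3(y-\tfrac34),\\
B_{36}=(y+\tfrac34)(2y-1),\qquad B'_{25}=2(y-\tfrac34)(y+1).
\end{gather*}
The identity $\rho_{27}\rho_{36}\rho_{15}=\rho_{16}\rho_{25}\rho_{37}$ says that
\[
\gamma\gamma'P(y)P'(y+\oh)B'_{15}=\kappa^2B_{36}B'_{25}B'_{37}\ne0 .
\]
Cancelling common factors leaves $16y^2-8y+3=0$. Thus $\omega=0$, the desired contradiction.

\subsection{Conclusion of the proofs}

\begin{proof}[Proofs of Theorems~\ref{main} and~\ref{long}]
We have shown that a related pair with $l\ge8$ is on the list of Theorem~\ref{long} if either module is broken or if $l=8$. If both are unbroken and $l\ge9$, one of the windows $[0,7]$ and $[1,8]$ has $y\ne0$. These windows are then standardly equivalent, and hence so are $S$ and $S'$.

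Every pair on the list is equivalent. This is clear except in case (ii), where we showed that the pairs are related, so Section~\ref{suff} applies. Since equivalent modules are related, both theorems follow.
\end{proof}

\begin{proof}[Proofs of Corollaries~\ref{graph} and~\ref{short}]
By \eqref{fac}, equation \eqref{C1} for a pair occurring in \eqref{C2} follows from the other equations \eqref{C1}. After the normalization, $t$ is either zero or irrelevant. What remains says that the labels scale by $e_j/e_i$. This proves Corollary~\ref{graph}.

For Corollary~\ref{short} we may assume $2o\le l-2$, by reflection. If $l=5$, the possible edges are $03$, $14$, $04$, and $(o,o+1)$. For $o=0$ the normalization prevents $14$ and $04$ from both occurring. Thus the graph is a forest for $l\le5$, which proves (i).

Let $l=6$. The non-resonant graph has at most one cycle. If $o=0$, the only possible cycle runs through $0,1,5$. If $o=1$, at most one of $15$ and $25$ occurs, so again there is at most one cycle.

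Now take non-degenerate modules as in (ii) or (iv). The equations \eqref{C1} with $j-i\ge3$ are solvable if and only if the holonomies
\[
1-m_i(m_i+2)\tilde I_i\quad(0\le i\le l-6),\qquad 3\bigl(1-n(2n+5)\tilde J\bigr)\quad(\text{if }l=7)
\]
agree. The equation for $(o,o+1)$ follows by \eqref{fac}. Choose $t$ to solve one equation of \eqref{C2}. The others are then equivalent to the covariance of $U_0$ if $(l,o)=(6,0)$, of $U_0$ and $V_0$ if $(l,o)=(7,0)$, and of $U_1$ if $(l,o)=(7,1)$. In the remaining cases there are no others. This proves (ii) and (iv).

In (iii) we have $o=2$, and \eqref{C2} is empty. The graph is contained in the union of the three paths $(0,5)$, $(0,3,2,5)$, and $(0,4,1,5)$. The holonomies are generated by those of $I$ and $R$ which occur, unless $05$ is the only missing edge. That cannot happen for $p=0$, where $B_{05}=B_{14}$. For $p=1$ it forces $\gamma=3$, and then the holonomy $b_{03}b_{25}b_{14}/(b_{23}b_{04}b_{15})$ is the constant $\frac{27}{16}$. This proves (iii).

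The conjecture in \cite{Co13} does not list $b_{23}$ among its vanishing conditions, but for fixed $p$ this makes no difference. For $p=0$, $b_{23}$ vanishes exactly when $b_{03}$, $b_{14}$, and $b_{25}$ all do. For $p=1$, it vanishes exactly when $b_{14}=0$ and $b_{03}$, $b_{25}$ are both zero or both non-zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sharp}]
The three assertions, and the sharpness of $11$ and $9$, follow from Theorem~\ref{long} and the comment after it. For the last bound take $l=7$, $p=0$, $p'=1$, and the parameters \eqref{ex}. For all but finitely many $y$, these modules are non-resonant, unbroken, and not standardly equivalent, and their graphs lack exactly the edges $04$ and $26$. The one remaining cycle has holonomy
\[
\frac{b_{05}b_{16}}{b_{03}b_{36}b_{15}}=\frac{(y+\frac12)(y-1)}{y(2y-1)}
\]
for both modules, so they are equivalent.
\end{proof}

\section{Remarks}\label{Rmks}

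The non-resonant criterion in \cite[Proposition 7.5]{Co13} contains an additional equation at the weights $\frac14(-7\pm\sqrt{33})$. Theorem~\ref{main} shows that it is redundant, as Conley expected. The standard even equivalence between $(\gamma,\delta)=(0,\oh)$ and $(0,-\oh)$ exists in every length, and should be added to \cite[Proposition 5.4]{Co13}.

The parameter $t$ comes from the Bol operator between the composition factors $\F_0$ and $\F_{1/2}$, and it matters already for differential operators. For $\D^2_{\lambda,\lambda+2}$ we have $n=0$ and $l=5$, and $t$ removes $\tb_{04}$. By Corollary~\ref{short}(i), these modules are all equivalent when $s\lambda(\mu-\oh)\ne0$. Here our result differs from Table~1 in the arXiv version of \cite{BBB13}, which lists them as equivalent only to their conjugates.

In length $7$ our answer consists of complete invariants. We have not parametrized all the pairs on which they agree; \eqref{ex} is one such family.

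\begin{thebibliography}{BBBBK}

\bibitem[BBBBK]{BBBBK} I.~Basdouri, M.~Ben Ammar, N.~Ben Fraj, M.~Boujelbene, and K.~Kammoun, \emph{Cohomology of the Lie superalgebra of contact vector fields on $\mathbb R^{1|1}$ and deformations of the superspace of symbols}, arXiv:math/0702645.

\bibitem[BBB13]{BBB13} N.~Belghith, M.~Ben Ammar, and N.~Ben Fraj, \emph{Differential operators on the weighted densities on the supercircle $S^{1|n}$}, arXiv:1306.0101.

\bibitem[Co09]{Co09} C.~H.~Conley, \emph{Conformal symbols and the action of contact vector fields over the superline}, J. Reine Angew. Math. \textbf{633} (2009), 115--163; arXiv:0712.1780.

\bibitem[Co13]{Co13} C.~H.~Conley, \emph{Equivalence classes of subquotients of supersymmetric pseudodifferential operator modules}, arXiv:1310.3302.

\bibitem[CL15]{CL15} C.~H.~Conley and J.~M.~Larsen, \emph{Equivalence classes of subquotients of pseudodifferential operator modules}, Trans. Amer. Math. Soc. \textbf{367} (2015), 8809--8842.

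\bibitem[DO97]{DO97} C.~Duval and V.~Ovsienko, \emph{Space of second order linear differential operators as a module over the Lie algebra of vector fields}, Adv. Math. \textbf{132} (1997), 316--333.

\bibitem[Ga00]{Ga00} H.~Gargoubi, \emph{Sur la g\'eom\'etrie de l'espace des op\'erateurs diff\'erentiels lin\'eaires sur $\mathbb R$}, Bull. Soc. Roy. Sci. Li\`ege \textbf{69} (2000), 21--47.

\bibitem[GMO07]{GMO07} H.~Gargoubi, N.~Mellouli, and V.~Ovsienko, \emph{Differential operators on supercircle: conformally equivariant quantization and symbol calculus}, Lett. Math. Phys. \textbf{79} (2007), 51--65.

\bibitem[LO99]{LO99} P.~B.~A.~Lecomte and V.~Ovsienko, \emph{Projectively equivariant symbol calculus}, Lett. Math. Phys. \textbf{49} (1999), 173--196.

\end{thebibliography}

\end{document}
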